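# Overlap weighting in randomized clinical trials with many covariates

Claude

*Autonomous unpublished manuscript*

**Summary.** Overlap weighting (OW) adjusts for baseline covariates without using the outcomes and balances covariate means exactly. Its efficiency theory, due to Zeng et al., assumes a fixed number $p$ of covariates. We first show that its central claim, equivalence to the analysis of covariance with interactions, fails under unequal allocation. Two case weights in the logistic fit restore it. We then expand the estimator for $p=o(N)$, where $N$ is the sample size, without any outcome model. For sub-Gaussian covariates, efficiency holds when $p=o(\sqrt N)$, and this threshold is sharp. If the covariates also satisfy a Poincaré inequality, efficiency holds throughout $p=o(N)$ with no bias correction. Finally, for normal covariates, linear outcomes, equal allocation and $p/N\to\kappa<1/2$, we find the exact variance of OW. It exceeds the efficiency bound by a factor that depends only on $\kappa$, and for every $\kappa$ it is strictly smaller than the variance of inverse probability weighting.

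## 1 Introduction

Adjusting for prognostic baseline covariates makes a randomized trial more precise. One can adjust by the analysis of covariance, without treatment-by-covariate interactions (ANCOVA I) or with them (ANCOVA II) [1, 2]. One can also use inverse probability weighting (IPW) with an estimated propensity score, which is asymptotically equivalent to ANCOVA II and can be set up before outcomes are seen [3, 4].

Zeng et al. [5] proposed using the overlap weights of Li et al. [6] instead. Their Proposition 1 states, for fixed $p$, that OW is asymptotically linear, is never harmed by added covariates, and is equivalent to ANCOVA II. Their Proposition 2 extends this to all smooth balancing weights, and a recent review repeats the equivalence of OW and IPW [7]. Their simulations show OW clearly ahead of IPW with 10 covariates and 50 patients, which fixed-$p$ theory cannot explain.

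Growing dimension is better understood for regression. Lei and Ding [8] identified a bias driven by the leverage scores, and debiased regression estimators now cover $p=o(N)$ [9, 10]; see [11] for generalized linear models. The guarantees for weighting stop earlier. Su et al. [12] treat logistic IPW up to $p\approx\sqrt N$, and a debiased version up to $p\approx N^{2/3}$. Ma et al. [13] treat calibration weights with $o(\sqrt N)$ constraints. Yadlowsky [14] compares treatment effect estimators when $p$ is proportional to $N$, and Kelley and Wager [15] compare the two ANCOVA estimators at second order. We know of no theory for OW with growing $p$.

In this paper, we correct the fixed-dimensional result and then remove the restriction on dimension. Section 2 defines a case-weighted version of OW. In Section 3 we determine which balancing weights are efficient, expand the estimator for $p=o(N)$, and find when its bias can be ignored. We then prove that OW dominates IPW in a normal linear model with $p$ proportional to $N$. Section 4 states what remains open. Proofs are in the Appendix.

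## 2 Weighting estimators for covariate adjustment

### 2.1 The Setting and the Balancing Weights

For each $N$, let $\{X_i,Y_i(0),Y_i(1)\}$, $i\le N$, be independent draws from a law with finite second moments. This law and the dimension $p$ of $X_i$ may depend on $N$. The assignments $Z_i$ are independent Bernoulli$(r)$ variables, independent of these draws, with $r\in(0,1)$ fixed. We observe $Y_i=Y_i(Z_i)$. Write $\mu_z=E\,Y(z)$, $\tau=\mu_1-\mu_0$ and $\tau(x)=E\{Y(1)-Y(0)\mid X=x\}$.

All estimators below are invariant to affine changes of the covariates, so we take $EX=0$ and $\mathrm{Cov}(X)=I$. Define the least-squares decomposition
$$Y(z)=\mu_z+\beta_z^TX+\varepsilon(z),\qquad E\,\varepsilon(z)=0,\quad E\{X\varepsilon(z)\}=0,$$
which is not a modelling assumption. For real $q$, put
$$\delta=\beta_1-\beta_0,\quad \beta_q=q\beta_1+(1-q)\beta_0,\quad u(z)=Y(z)-\mu_z-\beta_q^TX,\quad \xi_i=\frac{Z_i-r}{r(1-r)} .$$
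The variable $\varphi_i^q=\xi_iu_i(Z_i)$ has mean zero and variance
$$V_q=V^*+\frac{(q-1+r)^2}{r(1-r)}|\delta|^2,\qquad V^*=\frac{E\varepsilon(1)^2}{r}+\frac{E\varepsilon(0)^2}{1-r}+|\delta|^2. \tag{1}$$
ANCOVA I has influence function $\varphi^r$ and ANCOVA II has $\varphi^{1-r}$ [1, 2]. The variance $V^*$ is the smallest available from linear adjustment, so it cannot increase when covariates are added. It is the semiparametric bound when the outcome regressions are linear. We call an estimator *efficient* if it attains $V^*$.

Let $\hat e_i$ be the fitted values from the logistic regression of $Z_i$ on $\tilde X_i=(1,X_i^T)^T$. Given a tilting function $h$, the estimator $\hat\tau^h$ is the difference of weighted means with weights $h(\hat e_i)/\hat e_i$ for treated patients and $h(\hat e_i)/(1-\hat e_i)$ for controls. IPW has $h=1$, and OW has $h(e)=e(1-e)$.

### 2.2 Overlap Weights from a Case-Weighted Fit

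Fix $q\in(0,1)$. Fit the logistic regression with case weight $k_1=1/\{r(1-q)\}$ for treated patients and $k_0=1/\{(1-r)q\}$ for controls, and again call the fitted values $\hat e_i$. With $\gamma_i=k_{Z_i}(Z_i-\hat e_i)$, define
$$\hat\tau_q=\frac{\sum_i\gamma_iY_i}{\sum_i\gamma_iZ_i}.$$
This is the difference of means with the usual overlap weights $1-\hat e_i$ and $\hat e_i$. The weights are nonnegative and bounded, and the score equation gives exact balance:
$$\sum_i\gamma_i\tilde X_i=0. \tag{2}$$

The choice $q=r$ gives ordinary OW. The choice $q=1-r$ gives case weights $1/r^2$ and $1/(1-r)^2$, a logistic analogue of Lin's "tyranny of the minority" regression [2]. The two coincide when $r=1/2$.

Let $\mathrm{Ent}(e)=-e\log e-(1-e)\log(1-e)$. By convex duality, $\hat e$ is the unique maximizer of $\sum_ik_{Z_i}\mathrm{Ent}(e_i)$ over $[0,1]^N$ subject to (2). We take this as the definition when the likelihood has no maximizer, and set $\hat\tau_q=0$ if all weights vanish.

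## 3 Efficiency and Variance Estimation

### 3.1 A Fixed Number of Covariates

**Proposition 1** (Efficient tilting functions). *Fix $p$ and the data law. Let $h$ be positive and continuously differentiable near $r$. Then*
$$\hat\tau^h-\tau=\frac1N\sum_i\varphi_i^{q(h)}+o_p(N^{-1/2}),\qquad q(h)=1-r-r(1-r)\frac{h'(r)}{h(r)}.$$
*Hence $\hat\tau^h$ is efficient if and only if $h'(r)=0$ or $\delta=0$.*

For OW we get $q(h)=r$, so ordinary OW is equivalent to ANCOVA I. Proposition 1(b, c) and Proposition 2 of [5] therefore do not hold as stated. The true tilting function is constant, but its estimate moves with the chance imbalance, and this shifts the weighted population at order $N^{-1/2}$.

For example, let $X$ be scalar, $Y(1)=rX$ and $Y(0)=-(1-r)X$. The unadjusted estimator has asymptotic variance $1$, while OW has $1+(2r-1)^2/\{r(1-r)\}$. This equals $1.5$ under 2:1 allocation and $3.25$ under 4:1 allocation. The main-text simulations of [5] with $r\ne1/2$ all have $\delta=0$, so they cannot show this loss.

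### 3.2 A Diverging Number of Covariates

Let $\mathbf X$ be the $N\times d$ matrix with rows $\tilde X_i^T$, where $d=p+1$. Let $\mathcal V$ be its column space and $H$ the orthogonal projection onto $\mathcal V$.

**(A1)** There are $c_0\in(0,1)$ and $\nu=\nu_N\to0$ such that, with probability tending to one, $\mathbf X^T\mathbf X\succeq c_0NI$, $\max_iH_{ii}\le\nu$, and at least one of the following holds:

- (i) $\sum_{i\notin A}v_i^2\ge c_0|v|^2$ for every $v\in\mathcal V$ and every set $A$ of at most $c_0N$ patients;
- (ii) $r=q=1/2$ and $\nu\log N\to0$.

**(A2)** The variables $u(0)^2$ and $u(1)^2$ are uniformly integrable over $N$, and $\liminf V_q>0$.

Condition (A1) implies $p=o(N)$, and it holds for fixed $p$ and a fixed law. Call $X$ *sub-Gaussian* if $E\exp\{(v^TX)^2/K^2\}\le2$ for all unit vectors $v$, with $K$ fixed. Such covariates satisfy (A1) for every $p=o(N)$, with $\nu=C(p+\log N)/N$ (Appendix B). Alternative (ii) also admits a categorical covariate with many small levels. Condition (A2) places no bound on the main effect $\beta_q$.

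Two quantities that depend only on the baseline covariates describe the bias:
$$\iota_i=E(\hat e_i\mid Z_i=1,\mathbf X)-E(\hat e_i\mid Z_i=0,\mathbf X),\qquad \zeta_i=E(\gamma_i\mid\mathbf X).$$
Also let $\bar u=qu(1)+(1-q)u(0)=q\varepsilon(1)+(1-q)\varepsilon(0)$ and $m(x)=E(\bar u\mid X=x)$. The function $m$ vanishes when the outcome regressions are linear.

**Proposition 2** (Expansion for $p=o(N)$). *Under (A1) and (A2),*
$$\hat\tau_q-\tau=\frac1N\sum_i\varphi_i^q+\{1+o_p(1)\}B+o_p(N^{-1/2}),$$
*where*
$$B=\frac1N\sum_i\big[\zeta_i\,m(X_i)-\iota_i\{\tau(X_i)-\tau\}\big].$$
*In particular, if $B=o_p(N^{-1/2})$, then*
$$\sqrt{N/V_q}\,(\hat\tau_q-\tau)\to\mathcal N(0,1). \tag{3}$$

Thus the only first-order cost of many covariates is a bias. The term in $\iota_i$ is the logistic counterpart of the leverage bias in regression adjustment [8, 15].

We say that $X$ satisfies a *Poincaré inequality* if $\mathrm{Var}f(X)\le K\,E|\nabla f(X)|^2$ for all smooth $f$, with $K$ fixed. Normal laws and independent uniform coordinates are examples.

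**Proposition 3** (Admissible dimensions).

*(a) Under (A1) and (A2), $B=o_p(N^{-1/2})$, and hence (3) holds, in each of these cases:*

1. *$p\nu\to0$, which for sub-Gaussian covariates means $p=o(\sqrt N)$;*
2. *$\tau(x)$ is constant, and either $r=q=1/2$ or the outcome regressions are linear;*
3. *$X$ is sub-Gaussian and satisfies a Poincaré inequality.*

*(b) Case 1 is sharp. For all $r$ and $q$ and every $p\to\infty$ with $p=o(N)$, there are sub-Gaussian covariates and linear outcome regressions satisfying (A2) for which $B\le-cp/N$ with probability tending to one. For these, (3) fails whenever $\liminf p/\sqrt N>0$.*

In case 3, $\hat\tau_{1-r}$ is efficient for every allocation ratio, every $p=o(N)$ and every outcome law satisfying (A2). At $r=1/2$ this is ordinary OW. Case 2 shows that, at equal allocation, testing the null of no effect needs only (A1) and (A2).

No method based on exact balance can dispense with conditions on the covariates. Let $X=U\Gamma$, with $\Gamma\sim\mathcal N(0,I_p)$ and an independent $U\sim\text{Bernoulli}\{p/(2N)\}$. With probability tending to one, at most $p$ patients have $U=1$. Their covariate vectors are linearly independent, so any weights satisfying (2) vanish on them. Adding $U$ to $Y(1)$ then leaves the estimator unchanged but moves $\tau$ by $p/(2N)$, which is not negligible once $p\gtrsim\sqrt N$.

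### 3.3 Covariates Proportional to the Sample Size

Suppose now that $r=1/2$, $X$ is normal and $p/N\to\kappa\in(0,1/2)$. This is essentially the whole range in which OW exists, since for $\kappa>1/2$ the arms are linearly separable with probability tending to one [16].

Let $\{\varepsilon(0),\varepsilon(1)\}$ be independent of $X$, with a fixed law and variances $\sigma_0^2,\sigma_1^2>0$. Let $|\delta|$ be bounded. This setting includes the equal-allocation linear design simulated in [5].

For $G\sim\mathcal N(0,1)$ and $\alpha,\lambda>0$, define $w\in(0,1)$ by $\operatorname{logit}w=\alpha G-\lambda w$, and consider
$$\lambda^2E(w^2)=\kappa\alpha^2,\qquad E(w\operatorname{logit}w)=0. \tag{4}$$
This is a form of the system that Sur, Chen and Candès [17] obtained for null logistic regression. With $g=1/(1-w)$, put
$$D_{\rm OW}=\frac{E(w^2)}{(Ew)^2},\qquad D_{\rm IPW}=\frac{E(g^2)}{(Eg)^2}.$$

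**Proposition 4** (Exact variance, and dominance over IPW). *System (4) has a unique solution, and the following hold.*

*(a) For arbitrary $\beta_{1/2}$,*
$$\frac{\sqrt N(\hat\tau^{\rm OW}-\tau)}{(D_{\rm OW}V^*)^{1/2}}\to\mathcal N(0,1).$$

*(b) Let $\Delta$ be the difference of IPW-weighted covariate means between the arms, and let $I_N=N|\Delta|^2/p$. Then $I_N$ is bounded away from zero and infinity in probability. For bounded $|\beta_{1/2}|$,*
$$\frac{\sqrt N(\hat\tau^{\rm IPW}-\tau)}{(D_{\rm IPW}V^*+|\beta_{1/2}|^2I_N)^{1/2}}\to\mathcal N(0,1).$$

*(c) For every $\kappa\in(0,1/2)$,*
$$\frac1{1-\kappa}<D_{\rm OW}<D_{\rm IPW}.$$
*Moreover, $D_{\rm OW}=1/(1-\kappa)+O(\kappa^3)$ as $\kappa\downarrow0$, and $D_{\rm OW}\to\pi$ as $\kappa\uparrow1/2$.*

The first inequality shows that the range $p=o(N)$ in Proposition 3 cannot be enlarged to any such $\kappa$. The second shows that IPW is worse than OW even when the covariates are not prognostic. When they are prognostic, IPW also pays for its remaining imbalance.

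A standard inverse-Wishart calculation gives ANCOVA II the asymptotic variance $|\delta|^2+2(\sigma_0^2+\sigma_1^2)(1-\kappa)/(1-2\kappa)$ in this model. For small $\kappa$, OW is therefore better when $|\delta|^2$ is below $2(\sigma_0^2+\sigma_1^2)\kappa\{1+o(1)\}$. For any fixed $|\delta|$, it is better when $\kappa$ is near $1/2$. This agrees with the finding in [5] that OW is preferable when heterogeneity is modest.

### 3.4 Variance Estimation

Let $\hat u_i$ be the residuals from the least-squares regression of $Y_i-\hat\tau_qZ_i$ on $\tilde X_i$, with weight $q/r$ for treated patients and $(1-q)/(1-r)$ for controls.

**Proposition 5** (Consistent variance estimation). *Under (A1) and (A2), the estimator $\hat V=N\sum_i\gamma_i^2\hat u_i^2/(\sum_i\gamma_iZ_i)^2$ satisfies $\hat V-V_q\to_p0$.*

Wald intervals are therefore valid in each case of Proposition 3(a).

## 4 Discussion

Under unequal allocation, OW should be computed with case weights $1/r^2$ and $1/(1-r)^2$. This keeps exact balance and recovers the efficiency of ANCOVA II. The number of covariates that can then be used depends on their law: $o(\sqrt N)$ in the worst sub-Gaussian case, and $o(N)$ under a Poincaré inequality. The vectors $\iota$ and $\zeta$ can be computed by re-randomizing the baseline data, so the risk of bias can be assessed before outcomes are available.

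Several questions remain open. The Poincaré condition excludes discrete covariates, for which only cases 1 and 2 of Proposition 3 apply. Proposition 4 is proved only for normal covariates, linear outcomes and equal allocation. When $\delta=0$, we have shown that OW improves on ANCOVA II for $\kappa$ near $0$ and near $1/2$, but not for all intermediate values. Ratio estimands are not treated.

## Appendix A. Proofs of Propositions 1, 2 and 5

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, $1_j$ for the $j$th unit vector and $\mathbf 1$ for the vector of ones. Positive constants $c,C$ do not depend on $N$, and $N$ is large. A term is *negligible* if its expected size is $O(N^{-k})$ for every $k$.

Let $Z^j$ be $Z$ with entry $j$ reversed. We use the Efron–Stein inequality $\mathrm{Var}f(Z)\le\sum_jE\{f(Z^j)-f(Z)\}^2$ [18]. Variance inequalities were applied to high-dimensional M-estimation with fixed design by Lei, Bickel and El Karoui [19].

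### A.1 Proof of Proposition 1

Write $\eta_i=\operatorname{logit}\hat e_i-\operatorname{logit}r=\tilde X_i^T\theta$. Standard likelihood theory gives $\theta=N^{-1}\sum_i\xi_i\tilde X_i+o_p(N^{-1/2})$. Finite second moments then give $\max_i|\eta_i|=o_p(1)$.

Put $q=q(h)$. Up to constant factors, the treated and control weights are $1-q\eta_i+o(|\eta_i|)$ and $1+(1-q)\eta_i+o(|\eta_i|)$. Let $\theta_1$ be the slope part of $\theta$. Up to $o_p(N^{-1/2})$, the two weighted means equal the unweighted means plus $-q\beta_1^T\theta_1$ and $(1-q)\beta_0^T\theta_1$, respectively. Subtracting gives the expansion, and (1) gives the last claim. ∎

### A.2 Reversing One Assignment

Fix $\mathbf X$ as in (A1), so that only $Z$ is random. Put
$$e(t)=\operatorname{expit}(\operatorname{logit}q+t),\qquad \psi_z(t)=k_z\{z-e(t)\}.$$
Then $\psi_{Z_i}(0)=\xi_i$ and $W_i^0:=-\psi'_{Z_i}(0)=1+(q-r)\xi_i$. The functions $\psi_z,\psi_z',\psi_z''$ are bounded, $\psi_z'<0$, and $-\psi_z'\ge c$ on $[-2,2]$.

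The fit minimizes the convex function $L(v)=\sum_iL_{Z_i}(v_i)$ over $\mathcal V$, where $L_z'=-\psi_z$. If a minimizer $\eta$ exists, then $\hat e_i=e(\eta_i)$ and $\gamma_i=\psi_{Z_i}(\eta_i)$. Call $Z$ *regular* if $\eta$ exists and
$$\sum_{i:|\eta_i|\le1}v_i^2\ge c_0|v|^2\quad\text{for all }v\in\mathcal V.$$
For regular $Z$, let $W=\mathrm{diag}\{-\psi_{Z_i}'(\eta_i)\}$ and $M=\mathbf X(\mathbf X^TW\mathbf X)^{-1}\mathbf X^T$. Then $|Mv|\le C|Hv|$ for all $v$.

**Lemma 1.** *Let $Z$ be regular. The minimizer for $Z^j$ exists; call it $\eta+\Delta^j$. There are scalars $|b_j|\le C$ and vectors $\rho^j$ such that*
$$\gamma(Z^j)-\gamma(Z)=b_j1_j-W\Delta^j+\rho^j,\qquad \Delta^j=M(b_j1_j+\rho^j). \tag{5}$$
*For every $v\in\mathbb R^N$,*
$$\sum_j(v^T\rho^j)^2\le C\nu^2|v|^2,\qquad \sum_j(v^T\Delta^j)^2\le C|Hv|^2. \tag{6}$$
*Finally, $cH_{jj}\le(1-2Z_j)\Delta_j^j\le CH_{jj}$.*

*Proof.* For $v\in\mathcal V$ with $|v|\le1$, regularity gives $L(\eta+v)-L(\eta)\ge c|v|^2$. Reversing $Z_j$ changes this difference by at most $C|v_j|\le CH_{jj}^{1/2}|v|$. By convexity, the new minimizer exists and $|\Delta^j|^2\le CH_{jj}$.

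Define $b_j=(\psi_{1-Z_j}-\psi_{Z_j})(\eta_j+\Delta_j^j)$ and
$$\rho_i^j=\psi_{Z_i}(\eta_i+\Delta_i^j)-\psi_{Z_i}(\eta_i)+W_{ii}\Delta_i^j.$$
The first identity in (5) is immediate. Multiplying it by $M$ and using (2) gives the second.

Let $Q_{ij}=(\Delta_i^j)^2$. Since $|\rho_i^j|\le CQ_{ij}$, we have $\sum_j(v^T\rho^j)^2\le C\|Q\|^2|v|^2$. With (5), this yields
$$\sum_j(v^T\Delta^j)^2\le C(1+\|Q\|^2)|Hv|^2.$$
Taking $v=1_i$ bounds the row sums of $Q$ by $C\nu(1+\|Q\|^2)$. The column sums are at most $C\nu$. The squared operator norm is at most the product of the largest row and column sums, so $\|Q\|^2\le C\nu^2(1+\|Q\|^2)$. Hence $\|Q\|\le C\nu$, which proves (6).

For the last claim, $|\Delta_j^j|\le H_{jj}^{1/2}|\Delta^j|\le CH_{jj}$. Replacing $W$ by the secant slopes, which lie in $(0,C]$, gives $\Delta^j=b_j\bar M1_j$ with $\bar M\succeq cH$. Also $(1-2Z_j)b_j\ge\min(k_0,k_1)$. This gives the lower bound. ∎

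**Lemma 2.** *The probability that $Z$ is not regular is negligible. For regular $Z$, $|\eta|\le C|H\xi|$.*

*Proof.* For $v\in\mathcal V$,
$$v^T\nabla L(v)=\sum_i\{\xi_i-\psi_{Z_i}(v_i)\}v_i-\xi^Tv\ge c\sum_{i:|v_i|\le1}v_i^2-|H\xi||v|. \tag{7}$$
Taking $v=\eta$ proves the second claim.

Assume (A1)(i). A vector with $|v|^2\le c_0N$ has at most $c_0N$ entries exceeding one in size. Hence, if $|H\xi|\le c_1\sqrt N$ for a small constant $c_1$, then (7) is positive on the sphere $|v|^2=c_0N$. The minimizer lies inside this sphere, and $Z$ is regular. Now $|H\xi|$ is a convex Lipschitz function of independent bounded variables, with mean $O(\sqrt d)=o(\sqrt N)$. It therefore exceeds $c_1\sqrt N$ with probability at most $e^{-cN}$ [18, Theorem 6.10].

Assume (A1)(ii). Modify $e$ outside $[-1,1]$ so that $c\le e'\le C$, $|e''|\le C$ and $e(t)+e(-t)=1$. The modified objective is strongly convex and has $|b_j|=4$. The proof of Lemma 1 therefore applies to its minimizer $\tilde\eta$ at every $Z$. In particular,
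$$\sum_j\{\tilde\eta_i(Z^j)-\tilde\eta_i(Z)\}^2\le C\nu\quad\text{for all }Z.$$
Reversing all assignments changes the sign of $\tilde\eta$, so $E\tilde\eta=0$. The bounded-differences inequality [18, Theorem 6.7] gives $\Pr(\max_i|\tilde\eta_i|>1)\le2Ne^{-c/\nu}$, which is negligible. Outside this event, $\tilde\eta$ solves the original score equation and $Z$ is regular. ∎

Since $E|H\xi|^2\le Cd$ and $\gamma$ is bounded, Lemma 2 gives
$$E(|\eta|^21_{\rm reg})\le Cd,\qquad E|\gamma-\xi|^2\le Cd,\qquad |\zeta|^2\le Cd. \tag{8}$$
Next, $\iota_i=E[(1-2Z_i)\{\hat e_i(Z^i)-\hat e_i(Z)\}]$. The intercept ensures $H_{ii}\ge1/N$, which absorbs negligible terms. The last claim of Lemma 1 therefore gives
$$|\iota_i|\le CH_{ii},\qquad \sum_i\iota_i\ge c\sum_iH_{ii}-C\nu E(|\eta|^21_{\rm reg})-o(1)\ge\frac{cd}2. \tag{9}$$

### A.3 Proof of Proposition 2

Write $u_i=u_i(Z_i)$ and $U_i^2=u_i(0)^2+u_i(1)^2$. Let $\mathcal F$ be generated by the covariates and potential outcomes. Since $Y_i-\tau Z_i=\mu_0+\beta_q^TX_i+u_i$, exact balance gives
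$$\Big(\sum_i\gamma_iZ_i\Big)(\hat\tau_q-\tau)=\sum_i\varphi_i^q+R,\qquad R=\sum_i(\gamma_i-\xi_i)u_i.$$
By (8), $N^{-1}\sum_i\gamma_iZ_i\to_p1$. It suffices to show that $R=NB+o_p(\sqrt N)$.

*Step 1: $|H\bar u|^2=o_p(N)$.* Choose $t\to0$ with $d/(tN)\to0$, and let $J_i=1\{|\tilde X_i|^2>tN\}$. Markov's inequality and (A2) give $E(\bar u^2J)\to0$. Hence the vector $(\bar u_iJ_i)$ has squared norm $o_p(N)$.

Since $E(\tilde X\bar u)=0$ and $E(\tilde X\tilde X^T)=I$,
$$E\Big|\sum_i\tilde X_i\bar u_i(1-J_i)\Big|^2\le tN^2E\bar u^2+N^2E(\bar u^2J)=o(N^2).$$
The bound $\mathbf X^T\mathbf X\succeq c_0NI$ completes the step.

*Step 2: $\mathrm{Var}(R\mid\mathcal F)=o_p(N)$.* For regular $Z$, (5) gives
$$R(Z^j)-R(Z)=o_j-b_j(MWu)_j+(u-MWu)^T\rho^j.$$
Here $o_j$ is the effect of changing the label in the $j$th summand at the new fit:
$$o_j=\{\psi_{1-Z_j}(\eta_j+\Delta_j^j)-\psi_{1-Z_j}(0)\}u_j(1-Z_j)-\{\psi_{Z_j}(\eta_j+\Delta_j^j)-\psi_{Z_j}(0)\}u_j(Z_j).$$
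Thus $|o_j|\le C\{\min(1,|\eta_j|)+\nu\}U_j$. Using (6) and $|W_{ii}-W_i^0|\le C\min(1,|\eta_i|)$,
$$\sum_j\{R(Z^j)-R(Z)\}^2\le C\Big\{\sum_i\min(1,\eta_i^2)U_i^2+\nu^2\sum_iU_i^2+|HW^0u|^2\Big\},$$
where $W^0=\mathrm{diag}(W_i^0)$.

Given $\mathcal F$, the variables $W_i^0u_i$ are independent with means $\bar u_i$. Hence
$$E(|HW^0u|^2\mid\mathcal F)\le|H\bar u|^2+C\nu\sum_iU_i^2=o_p(N). \tag{10}$$
For any $K$, the first sum in braces is at most $K|\eta|^2+\sum_iU_i^21\{U_i^2>K\}$. By (8) and (A2), its conditional expectation over regular $Z$ is $o_p(N)$. Irregular assignments contribute negligibly, because $R^2\le CN\sum_iU_i^2$. The Efron–Stein inequality completes the step.

*Step 3: the conditional mean.* We have $\gamma_i-\xi_i=-k_{Z_i}(\hat e_i-q)$. Put $a_z=E(\hat e_i\mid Z_i=z,\mathbf X)-q$, so that $\iota_i=a_1-a_0$ and $\zeta_i=-a_1/(1-q)-a_0/q$. Then
$$E\{(\gamma_i-\xi_i)u_i\mid\mathcal F\}=-\frac{a_1u_i(1)}{1-q}-\frac{a_0u_i(0)}q=\zeta_i\bar u_i-\iota_i\{u_i(1)-u_i(0)\}.$$
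Given $\mathbf X$, these terms are independent and their sum has mean $NB$. The coefficients $\zeta_i,\iota_i$ are bounded, and their squares sum to $O(d)$ by (8) and (9). By uniform integrability, the conditional variance of the sum is $o_p(N)$.

This proves the expansion. Statement (3) follows from Lindeberg's theorem. ∎

### A.4 Proof of Proposition 5

By (8), (9) and Cauchy–Schwarz, $B=O_p(\sqrt{d/N})$, so $\hat\tau_q-\tau\to_p0$. With $P=\mathbf X(\mathbf X^TW^0\mathbf X)^{-1}\mathbf X^TW^0$, we have
$$\hat u=(I-P)\{u-(\hat\tau_q-\tau)Z\}.$$
Since $\|P\|\le C$ and $|Pu|\le C|HW^0u|$, (10) gives $|\hat u-u|^2=o_p(N)$. Boundedness of $\gamma$, (8) and (A2) then give $\sum_i\gamma_i^2\hat u_i^2=\sum_i\xi_i^2u_i^2+o_p(N)$. The law of large numbers finishes the proof. ∎

## Appendix B. Proof of Proposition 3

### B.1 Sub-Gaussian Designs

Consider an $n\times d$ matrix with independent sub-Gaussian rows whose second moment matrix is $I$. With probability at least $1-2e^{-ct^2}$, all its singular values lie within $C\sqrt d+t$ of $\sqrt n$ [20, Theorem 5.39].

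Apply this, with union bounds, to $\mathbf X$, to its submatrices and to its single rows. For a small constant $c_0$ and $p=o(N)$, the following event $\mathcal G$ fails with negligible probability:

- $\|\mathbf X\|\le2\sqrt N$;
- after deleting any $c_0N$ rows, the smallest singular value is at least $\sqrt N/2$;
- $\max_i|\tilde X_i|^2\le Cd+\sqrt N$.

Condition (A1)(i) holds on $\mathcal G$ and, with adjusted constants, on its unit neighbourhood in Frobenius norm. The same inequality gives $\max_iH_{ii}\le C(p+\log N)/N$ with probability tending to one.

### B.2 Cases 1 and 2, and Part (b)

*Case 1.* By (9), $|\iota|^2\le Cd\nu\to0$. By Cauchy–Schwarz, it suffices to show that $|\zeta|\to0$.

Condition on $\mathbf X$. Put $\bar\eta=E(\eta1_{\rm reg})$ and $F=E\{(\gamma-\xi+\eta)1_{\rm reg}\}$. Taylor's formula gives
$$\gamma_i-\xi_i+\eta_i=-(q-r)\xi_i\eta_i+O(\eta_i^2).$$
Lemma 1 gives $|E(\xi_i\eta_i1_{\rm reg})|\le CH_{ii}$. With Efron–Stein, it also gives $\mathrm{Var}(\eta_i1_{\rm reg})\le CH_{ii}$. Therefore $|F_i|\le C(H_{ii}+\bar\eta_i^2)$.

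Up to a negligible term, $F=\zeta+\bar\eta$, where $\zeta\perp\mathcal V$ and $\bar\eta\in\mathcal V$. Thus
$$|\zeta|^2+|\bar\eta|^2\le Cd\nu+C\Big(\max_i\bar\eta_i^2\Big)|\bar\eta|^2+o(1).$$
Since $\max_i\bar\eta_i^2\le\nu|\bar\eta|^2\le Cd\nu\to0$, we obtain $|\zeta|\to0$.

*Case 2.* The term of $B$ involving $\iota$ vanishes. If the regressions are linear, then $m=0$. If $r=q=1/2$, reversing all assignments changes the sign of $\gamma$, so $\zeta=0$.

*Part (b).* Take independent $U\sim\text{Bernoulli}(1/2)$, $\Gamma\sim\mathcal N(0,I_{p-1})$ and $\varepsilon\sim\mathcal N(0,1)$. Set
$$X=(2U-1,\ \sqrt2\,U\Gamma^T)^T,\qquad Y(z)=(z-\tfrac12)(2U-1)+\varepsilon.$$
These covariates are standardized and sub-Gaussian, with $m=0$ and $\tau(X)-\tau=2U-1$. Patients with $U_i=0$ have identical covariates, so their leverages sum to at most one. By (9),
$$NB=-\sum_i\iota_i+2\sum_{i:U_i=0}\iota_i\le-cd+C.$$

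### B.3 Case 3

We show that $\iota$ is nearly constant and $\zeta$ is nearly zero.

*Localization.* Let $\mathcal G_Z=\{\mathbf X\in\mathcal G:|\mathbf X^T\xi|\le c_2N\}$, with $c_2$ small. By Appendix B.1 and the proof of Lemma 2, $\Pr(\mathbf X\notin\mathcal G_Z)$ is negligible, and $Z$ is regular on the unit neighbourhood of $\mathcal G_Z$.

Choose $\chi(\mathbf X,Z)\in[0,1]$ to be smooth in the covariates with bounded gradient, equal to one on $\mathcal G_Z$ and zero outside that neighbourhood. On the support of $\chi$, the fit is smooth in the covariates, and all quantities below are bounded by powers of $N$. Terms supported on $\{\chi<1\}$ are therefore negligible, and we omit them.

Write $\langle f\rangle=E(\chi f\mid\mathbf X)$. Write $\eta=\mathbf X\theta$, with slope part $\theta_1$, and put
$$J=N|\langle\theta_1\rangle|^2+|\langle\gamma\rangle|^2.$$
Equations (5) and (6) and Efron–Stein bound the conditional variances of $\chi v^T\gamma$ and $\chi v^T\eta$ by $C|v|^2$. Together with (8), this gives
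$$\|\langle\gamma\gamma^T\rangle\|\le C(1+J),\qquad \|\langle\theta_1\theta_1^T\rangle\|\le\frac{C(1+J)}N,\qquad \langle|\eta|^2\rangle\le Cd. \tag{11}$$

*A gradient bound.* Let $\phi(z,t)$ have bounded first and second derivatives in $t$, and suppose $E\,\partial_t\phi(Z_1,0)=0$. Put $F_i=\langle\phi(Z_i,\eta_i)\rangle$ and $\phi_i'=\partial_t\phi(Z_i,\eta_i)$. Then $\phi_i'=c_\phi\xi_i+O(|\eta_i|)$ for a constant $c_\phi$.

Let $v_i$ be the slope part of $(\mathbf X^TW\mathbf X)^{-1}\tilde X_i$. Differentiating (2) with respect to $X_l$ gives
$$\nabla_{X_l}\eta_i=(1\{i=l\}-M_{il}W_{ll})\theta_1+\gamma_lv_i.$$
Consequently,
$$\nabla_{X_l}F_i=1\{i=l\}\langle\phi_i'\theta_1\rangle-\langle\phi_i'M_{il}W_{ll}\theta_1\rangle+\langle\phi_i'\gamma_lv_i\rangle.$$

For a scalar $f$ and a vector $y$, Cauchy–Schwarz gives $|\langle fy\rangle|^2\le\|\langle yy^T\rangle\|\langle f^2\rangle$. We apply this and (11) to the three terms.

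- For the first term, Bessel's inequality gives $\sum_i|\langle\xi_i\theta_1\rangle|^2\le C\langle|\theta_1|^2\rangle\le Cd/N$. The $O(|\eta_i|)$ part contributes at most $C\|\langle\theta_1\theta_1^T\rangle\|\langle|\eta|^2\rangle$.
- For the second term, take $y=\theta_1$ and use $\sum_{i,l}M_{il}^2\le Cd$.
- For the third term, take $y=\gamma$ for each coordinate of each $v_i$, and use $\sum_i|v_i|^2\le Cd/N$.

Together these give $\sum_{i,l}|\nabla_{X_l}F_i|^2\le C(d/N)(1+J)$.

The Poincaré inequality tensorizes over patients. Since $f=EF_i$ is the same for every $i$ when $\chi$ is chosen symmetric in the patients, as it can be,
$$E|F-f\mathbf 1|^2\le C(d/N)(1+EJ). \tag{12}$$

*Conclusion.* First take $\phi(z,t)=\psi_z(t)+t$, which is allowed because $EW_i^0=1$. Then $F=\langle\gamma\rangle+\langle\eta\rangle$, where $\langle\gamma\rangle\perp\mathcal V$ and $\langle\eta\rangle-f\mathbf 1\in\mathcal V$. Hence
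$$|F-f\mathbf 1|^2=|\langle\gamma\rangle|^2+|\langle\eta\rangle-f\mathbf 1|^2\ge cJ.$$
Since $d/N\to0$, (12) forces $EJ\le Cd/N$. In particular, $E|\zeta|^2\le Cd/N$.

Next take $\phi(z,t)=(z-r)e(t)/\{r(1-r)\}$, for which $F=\iota$. Then (12) gives $E|\iota-f\mathbf 1|^2\le Cd/N$, and (9) gives $|f|\le Cd/N$.

The variables $\tau(X_i)-\tau$ and $m(X_i)$ have mean zero and bounded variance. Therefore
$$N|B|\le(|\zeta|+|\iota-f\mathbf 1|+|f|)\,O_p(\sqrt N)=O_p(\sqrt d)=o_p(\sqrt N).\qquad∎$$

## Appendix C. Proof of Proposition 4

Let $S_i=2Z_i-1$, and let $A$ be the $N\times p$ matrix with rows $S_iX_i^T$. It is standard normal and independent of $S$.

By Section 2.2, the overlap weights $\hat w_i=|Z_i-\hat e_i|$ maximize $\mathcal E(v)=\sum_i\mathrm{Ent}(v_i)$ over $[0,1]^N$ subject to $A^Tv=0$ and $S^Tv=0$. Let $w^\circ$ be the maximizer when the constraint $S^Tv=0$ is dropped. It depends on $A$ only.

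We use the convex Gaussian min–max theorem [21, Theorem 3], which builds on Gordon's inequality. Let $G_1\in\mathbb R^N$ and $G_2\in\mathbb R^p$ be independent standard normal vectors. For compact sets $\mathcal S_1,\mathcal S_2$, put
$$\Phi=\min_{v\in\mathcal S_1}\max_{b\in\mathcal S_2}v^TAb,\qquad \Phi'=\min_{v\in\mathcal S_1}\max_{b\in\mathcal S_2}\big(|v|G_2^Tb-|b|G_1^Tv\big).$$
Then $\Pr(\Phi<t)\le2\Pr(\Phi'\le t)$. If both sets are convex, also $\Pr(\Phi>t)\le2\Pr(\Phi'\ge t)$. The roles of $v$ and $b$ may be exchanged.

### C.1 The Scalar Problem

Write $\|w\|_2^2=Ew^2$. Maximize $E\,\mathrm{Ent}(w)$ over functions $w(G)\in[0,1]$ subject to
$$E(Gw)\ge\sqrt\kappa\,\|w\|_2.$$
The feasible set is closed, bounded and convex in $L^2$, and the objective is continuous and strictly concave. Hence there is a unique maximizer $w$; call its value $\mathcal E^*$.

For small $t$, the function $w^s=\min(tG_+,1)$ is strictly feasible, because $E(GG_+)/\|G_+\|_2=2^{-1/2}>\sqrt\kappa$. Hence $w\neq0$ and a Lagrange multiplier $\alpha$ exists. It is positive because the constant $1/2$ is infeasible. The optimality conditions are
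$$\operatorname{logit}w=\alpha G-\lambda w,\qquad \lambda=\frac{\alpha\sqrt\kappa}{\|w\|_2},\qquad E(Gw)=\sqrt\kappa\,\|w\|_2. \tag{13}$$
They are necessary and sufficient, and they are equivalent to (4). Since $w$ determines $(\alpha,\lambda)$, the solution of (4) is unique.

### C.2 The Limit of the Weights

Call $v\in[0,1]^N$ *admissible* if $G_1^Tv\ge|G_2||v|$. Take $\mathcal S_2$ to be the unit ball and let $t\downarrow0$ in the min–max theorem. For compact $\mathcal S\subset[0,1]^N$, possibly depending on $S$, this gives two rules:

- If, with probability tending to one, $\mathcal S$ has no admissible point, then with probability tending to one it has no solution of $A^Tv=0$.
- If $\mathcal S$ is convex and has an admissible point with probability tending to one, then it has such a solution with probability tending to one.

Put $w_i^*=w(G_{1i})$. By (13), $\alpha|G_2|/|w^*|\to_p\lambda$. Also $|v|\ge v^Tw^*/|w^*|$ and $\mathrm{Ent}''\le-4$. Hence, uniformly over admissible $v$,
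$$\begin{aligned}\mathcal E(v)&\le\mathcal E(v)+\alpha(G_1^Tv-|G_2||v|)\\&\le\sum_i\{\mathrm{Ent}(v_i)+v_i\operatorname{logit}w_i^*\}+o_p(N)\\&\le N\mathcal E^*-2|v-w^*|^2+o_p(N).\end{aligned}$$
Fix $\epsilon>0$. By the first rule, with probability tending to one, every solution of $A^Tv=0$ has $\mathcal E(v)<N(\mathcal E^*+\epsilon)$. Moreover, every solution with $\mathcal E(v)\ge N(\mathcal E^*-\epsilon)$ has an empirical law within Wasserstein distance $\sqrt\epsilon$ of the law of $w$.

Conversely, evaluate $(1-t)w+tw^s$ at the entries of $G_1$. The resulting vector is admissible with slack of order $tN$. Multiplying its entries in one arm by a factor $1-o_p(1)$ achieves $S^Tv=0$. For small $t$, the second rule then applies to the convex set $\{v:\mathcal E(v)\ge N(\mathcal E^*-\epsilon),\ S^Tv=0\}$.

It follows that $\mathcal E(\hat w)/N$ and $\mathcal E(w^\circ)/N$ both tend to $\mathcal E^*$, and that the empirical laws of $\hat w$ and $w^\circ$ converge to the law of $w$. Strong concavity also gives
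$$2|\hat w-w^\circ|^2\le\mathcal E(w^\circ)-\mathcal E(\hat w)=o_p(N). \tag{14}$$

### C.3 Tails of the Inverse Probability Weights

Apply the min–max theorem with $b$ minimizing over the unit sphere and $v$ maximizing over $\mathcal S=\{v\in[0,1]^N:S^Tv=0\}$. The strictly feasible point $w^s$, rescaled as above, shows that with probability tending to one
$$\min_{|b|=1}\max_{v\in\mathcal S}v^TAb\ge cN.$$
Hence $\sum_i(S_i\tilde X_i^T\theta)_-\ge cN|\theta_1|$ for all $\theta=(\theta_0,\theta_1^T)^T$. This sum is also at least $cN|\theta_0|-CN|\theta_1|$. Combining the two bounds, it is at least $c'N|\theta|$.

The negative log-likelihood dominates this sum and equals $N\log2$ at zero. Deleting one patient lowers the sum by at most $C\sqrt N|\theta|$. Therefore, with probability tending to one, the maximum likelihood estimate $\hat\theta$ and all leave-one-out estimates $\hat\theta^{-i}$ exist and have norm at most $C$.

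Put $T_i=S_i\tilde X_i^T\hat\theta=-\operatorname{logit}\hat w_i$. Including patient $i$ cannot increase that patient's loss, so $T_i\ge S_i\tilde X_i^T\hat\theta^{-i}$. The estimate $\hat\theta^{-i}$ is independent of $(S_i,X_i)$. Normal exponential moments now show that the IPW weights $1/(1-\hat w_i)=1+e^{-T_i}$ satisfy
$$\sum_i(1-\hat w_i)^{-4}=O_p(N). \tag{15}$$

### C.4 The Limit Laws

Let $\phi$ be Lipschitz on $[0,1]$, and put $y=\phi(\hat w)$ and $y^\circ=\phi(w^\circ)$, entrywise. Write $Sy$ for the entrywise product.

Given $A$, the vector $y^\circ$ is fixed and the signs $S_i$ are independent. Since $\|A\|=O_p(\sqrt N)$, second moments over $S$ give
$$|A^T(Sy^\circ)|^2=\sum_i(y_i^\circ)^2|X_i|^2+O_p(N^{3/2}),\qquad (A^Ty^\circ)^TA^T(Sy^\circ)=O_p(N^{3/2}).$$
They also give $\sum_iS_i(y_i^\circ)^k=O_p(\sqrt N)$ for $k=1,2$. By Appendix C.2 and (14),
$$\frac1N\sum_{i:Z_i=z}y_i^k\to_p\frac{E\phi(w)^k}2,\qquad \frac{|A^T(Sy)|^2}{Np}\to_pE\phi(w)^2,\qquad \frac{(A^Ty)^TA^T(Sy)}{N^2}\to_p0.$$
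By (15) and truncation, these limits also hold for $\phi(w)=1/(1-w)$.

For either method, let $a_i$ be the weights normalized to sum to one in each arm, and let $D$ be the corresponding constant $D_{\rm OW}$ or $D_{\rm IPW}$. Put $\Delta=\sum_ia_iS_iX_i$ and $\Xi=\sum_ia_iX_i$. The limits above give
$$N\sum_{i:Z_i=z}a_i^2\to_p2D,\qquad \frac{N|\Xi|^2}p\to_p4D,\qquad \frac{N\Delta^T\Xi}p\to_p0.$$
We also have $|\Delta|=O_p(1)$ and $\max_ia_i=o_p(N^{-1/2})$. The estimation error is
$$\hat\tau-\tau=\sum_ia_iS_i\varepsilon_i(Z_i)+\beta_{1/2}^T\Delta+\tfrac12\delta^T\Xi.$$

The weights depend only on $Z$ and the inner products $X_i^TX_j$. Given these, $(\Delta,\Xi)$ is a uniformly random rotation of a fixed pair of vectors. A $2\times2$ corner of $\sqrt p$ times a uniformly random orthogonal matrix converges to independent standard normal variables. Hence $\sqrt N$ times the last two terms is conditionally asymptotically normal, with variance
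$$|\beta_{1/2}|^2\frac{N|\Delta|^2}p+D|\delta|^2+o_p(1).$$
The first term is conditionally independent of the last two. By Lindeberg's theorem it contributes a normal variable with variance $2D(\sigma_0^2+\sigma_1^2)$. This proves the limit law in (b). For OW we have $\Delta=0$, which proves (a).

For IPW, write $\ell=\operatorname{logit}w$. Using (15) and $\sum_iT_i^2=O_p(N)$,
$$\hat\theta_1^T\Delta=\sum_ia_iT_i\to_p-\frac{2E(g\ell)}{Eg}.$$
This limit is nonzero by (16) below. Since $|\hat\theta_1|\le C$, the imbalance $I_N$ is bounded away from zero in probability.

### C.5 Comparison of the Two Methods

Let $\varsigma=\operatorname{expit}$, and let $f$ be the density of $\ell$. We have $\alpha G=\ell+\lambda\varsigma(\ell)$, and $\varsigma'$ is even. A change of variables gives
$$\frac{f(t)}{f(-t)}=\exp\Big[-\frac{\lambda}{\alpha^2}\Big\{t+\frac\lambda2\tanh\frac t2\Big\}\Big].$$
For an odd function $\phi$,
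$$E\{w\phi(\ell)\}=\int_0^\infty\phi(t)\omega(t)\,dt,\qquad \omega(t)=\varsigma(t)f(t)-\varsigma(-t)f(-t).$$
For $t>0$, the function $\omega(t)$ has the sign of
$$1-\frac\lambda{\alpha^2}\Big\{1+\frac{\lambda\tanh(t/2)}{2t}\Big\},$$
which is strictly increasing in $t$. By (4), $\int_0^\infty t\,\omega(t)\,dt=0$. Hence $\omega$ changes sign exactly once, from negative to positive, at some point $t_0$. In particular, $\alpha^2<\lambda(1+\lambda/4)$.

Subtracting $t\phi(t_0)/t_0$ from $\phi(t)$ shows that $E\{w\phi(\ell)\}>0$ when $\phi(t)/t$ is strictly increasing on $(0,\infty)$. The reverse inequality holds when the ratio is strictly decreasing. Taking $\phi(t)$ equal to $2\sinh t$, $\tanh(t/2)$ and $t(2+2\cosh t)$ in turn yields
$$Eg>2,\qquad Ew^2<\tfrac12Ew,\qquad E(g\ell)>0. \tag{16}$$
Thus $E(gw)=Eg-1>Eg/2$. Cauchy–Schwarz and (16) now give
$$D_{\rm IPW}>\frac1{4Ew^2}>\frac{Ew^2}{(Ew)^2}=D_{\rm OW}.$$

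Next, $w$ is not affine in $G$. Bessel's inequality and (13) give $Ew^2>(Ew)^2+\kappa Ew^2$, that is, $D_{\rm OW}>1/(1-\kappa)$.

As $\kappa\uparrow1/2$, we have $E(G_+w)/\|w\|_2\ge\sqrt\kappa\to\|G_+\|_2$. Hence $w/\|w\|_2\to G_+/\|G_+\|_2$ in $L^2$, and $D_{\rm OW}\to EG_+^2/(EG_+)^2=\pi$.

Finally, let $\kappa\downarrow0$. Put $y=\lambda w/\alpha$ and $s=w(1-w)$. Then $y'=\lambda s/(1+\lambda s)$ as a function of $G$. By (13) and integration by parts, $Ey^2=E(Gy)=Ey'=\kappa$. The Hermite expansion therefore gives
$$1-\frac1{D_{\rm OW}}=\frac{\mathrm{Var}(y)}\kappa,\qquad 0\le\mathrm{Var}(y)-\kappa^2\le\tfrac12\mathrm{Var}(y').$$
For each $t>0$, the function $1/2+tG$ clipped to $[0,1]$ is eventually feasible in Appendix C.1. Hence $\mathcal E^*\to\log2$ and $w\to_p1/2$. The identity $Ey'=\kappa$ then forces $\lambda=O(\kappa)$, and so $\alpha^2=O(\kappa)$.

Now $|y'-\lambda/(4+\lambda)|\le\lambda\ell^2/16$ and $|\ell|\le\alpha|G|+\lambda$. It follows that $\mathrm{Var}(y')=O(\kappa^4)$, and hence $D_{\rm OW}=1/(1-\kappa)+O(\kappa^3)$. ∎
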